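\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fuk}{\mathscr F}
\newcommand{\FukExt}{\mathscr F^\sharp}
\newcommand{\Cob}{\Omega_{\mathrm{Lag}}^\sharp}
\newcommand{\CobFib}{\Omega_{\mathrm{fib}}^\sharp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}

\title{The kernel of the Biran--Cornea map for Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

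\begin{abstract}
The Biran--Cornea map goes from the cobordism group of Lagrangian branes with local systems to the Grothendieck group of the derived Fukaya category. It is an isomorphism for $T^2$. We show that its kernel has uncountable rank for all standard tori of higher dimension, for all projective K3 surfaces, and more generally for every Calabi--Yau manifold of real dimension at least four that has a smooth projective homological mirror and contains a torus brane. For $T^{2n}$ we also determine, rationally, all cobordism relations between fibres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An unobstructed Lagrangian cobordism in $\C\times M$ expresses one of its ends as an iterated cone on the others in the derived Fukaya category of $M$. This theorem of Biran--Cornea \cite{BC1,BC2} gives a surjection from the Lagrangian cobordism group of $M$ to the Grothendieck group of that category. The basic question is whether this surjection is injective, that is, whether cobordisms account for all relations in the Grothendieck group.

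We study the question for closed $M$ with $c_1(M)=0$, in the setting of Haug \cite{Haug}. Lagrangians and cobordisms are graded and carry local systems over the Novikov field $\Lambda$, and short exact sequences of local systems count as relations. This is the version that mirror symmetry calls for, since the points of a mirror correspond to tori with such local systems. We denote the resulting map by
\[
\Theta^\sharp:\Cob(M)\to K_0(D\FukExt(M)).
\]

Haug proved that $\Theta^\sharp$ is an isomorphism for $M=T^2$. Perrier \cite{Per} and Rathel-Fournier \cite{RF} obtained analogous results for surfaces of higher genus. For bielliptic surfaces, Mu\~niz-Brea \cite{MB1} showed that the subgroup generated by fibres and sections maps isomorphically to $K_0$. Sheridan--Smith \cite{SS1,SS2} related cobordism of tori to rational equivalence of points on the mirror, and in \cite[Section 1.3]{SS2} they state the expectation that the Biran--Cornea map is an isomorphism, at least rationally, whenever the mirror is projective. A negative result is known in the non-compact setting: by work of Bosshard \cite{Bos}, the wrapped analogue of the map can have a kernel.

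\subsection*{Main results.}
We show that Haug's theorem is special to dimension two, and that in his setting the expectation of Sheridan--Smith is false.

\begin{thm}\label{thm:main}
Let $M$ be the standard symplectic torus $T^{2n}$ with $n\geq 2$, or a K3 surface with an integral K\"ahler form. Then the kernel of $\Theta^\sharp$ contains a free Abelian group of rank $2^{\aleph_0}$.
\end{thm}

In fact the existence of a projective mirror is what produces the kernel. Theorem \ref{thm:main} is a special case of the following statement. Our conventions for branes and Fukaya categories are given in Section \ref{sec:setting}.

\begin{thm}\label{thm:general}
Let $L$ be a connected brane in $M^{2n}$. Assume the following.
\begin{itemize}
\item[(a)] With its trivial local system, $L$ is split-generated by a full subcategory $\mathscr A\subset\FukExt(M)$ with finitely many objects, such that $\Perf\mathscr A$ is quasi-equivalent to the dg category $\Perf Y$ of a smooth projective variety $Y$ over $\Lambda$.
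\item[(b)] For some $p\geq 2$ there are classes $\alpha_1,\dots,\alpha_p\in H^1(L;\Q)$ and $\beta\in H^{n-p}(M;\Q)$ with $\int_L\alpha_1\cdots\alpha_p\,\beta\neq0$.
\end{itemize}
Then the kernel of $\Theta^\sharp$ contains a free Abelian group of rank $2^{\aleph_0}$ whose elements are combinations of rank one local systems on $L$.
\end{thm}

Condition (a) holds for all $L$ if $M$ is homologically mirror to $Y$, whether this is known for the Fukaya category with or without local systems. Condition (b) holds for tori of dimension at least two and for surfaces of positive genus.

The group $\Cob(M)$ depends on which cobordisms are admitted, but these theorems do not. We construct relations in $K_0$ that follow from no combination of short exact sequences and smooth oriented bordisms with local systems. Admitting immersed, cylindrical or obstructed cobordisms therefore makes no difference.

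On the four-torus, three branes are enough.

\begin{thm}\label{thm:three}
Let $L\subset T^2\times T^2$ be the product of two vertical circles. There is a rank one local system $E$ on $L$ such that
\[
[L,E]+[L,E^{-1}]-2[L]
\]
vanishes in $K_0(D\FukExt(T^4))$ and has infinite order in $\Cob(T^4)$.
\end{thm}

The last result says which relations between such tori \emph{are} induced by cobordisms. Let $A=\Lambda^*/q^\Z$ be the group of points of the Tate curve. Each $a\in A^n$ determines a fibre $F_a$ of $T^{2n}\to T^n$ with a rank one local system. Let $\CobFib\subset\Cob(T^{2n})$ be the subgroup generated by the $F_a$. For this statement the class of cobordisms must satisfy two conditions, (C1) and (C2) of Section \ref{sec:cobgroup}, which hold for the usual class of tautologically unobstructed cobordisms.

\begin{thm}\label{thm:fibres}
The assignment $[F_a]\mapsto\big(\bigwedge_{i\in I}a_i\big)_I$ defines an isomorphism
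\[
\CobFib\otimes\Q\;\cong\bigoplus_{I\subset\{1,\dots,n\}}{\textstyle\bigwedge}^{|I|}_\Q\,(A\otimes\Q).
\]
Moreover, $\Theta^\sharp\otimes\Q$ is injective on the span of those $F_a$ whose holonomy lies in $\C^*\subset\Lambda^*$.
\end{thm}

The proof shows that, rationally, every cobordism relation between fibres follows from surgery in $T^2$ by taking products and applying $\mathrm{SL}_n(\Z)$. No other rational equivalence on the mirror is realised. Earlier work on cobordism groups of fibres established divisibility \cite{SS1} and the existence of a finite filtration \cite{MB2}.

Two related questions are not settled here. We do not decide whether the map without local systems is injective for these manifolds. Our obstruction also does not apply to cobordisms that are made unobstructed by bounding cochains.

\subsection*{Proving Theorem \ref{thm:general} using absolute differentials.}
A local system of $\Lambda$-vector spaces has a Chern character with values in the K\"ahler forms $\Omega^p_{\Lambda/\Q}$ of the abstract field $\Lambda$. This is a classical construction, see for instance \cite{Kar}. Integrating it gives a cobordism invariant $\kappa$. On a torus with holonomies $u_1,\dots,u_n$, its value is a non-zero multiple of
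\[
\dlog u_1\wedge\dots\wedge\dlog u_n,
\]
the image of the Milnor symbol $\{u_1,\dots,u_n\}$.

By mirror symmetry, the holonomies are local analytic coordinates on an algebraic moduli space, and principal divisors on curves in that space give relations in $K_0$. Our main step, Proposition \ref{prop:key}, shows that $\kappa$ cannot vanish on all these relations when $p\geq2$. If the $u_i$ are algebraic functions, the reason is that the forms $\dlog u_i$ have poles. If they are transcendental, we contract $\kappa$ with two derivations of $\Lambda$. One comes from differentiating along the curve, and the other fixes a point of the curve but moves its holonomies. A one-form cannot be contracted twice, which is why the argument does not apply to $T^2$.

The use of differential forms to study zero-cycles goes back to Mumford \cite{Mum} and Bloch \cite{Blo}. The closest algebraic result we know is due to Esnault--Levine \cite{EL}, who show that the Steinberg relation fails in the Chow group of a product of complex elliptic curves. Proposition \ref{prop:key} goes in the opposite direction: it finds relations in the Chow group that fail in Milnor $K$-theory.

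\subsection*{Organisation of the paper.}
Section \ref{sec:setting} fixes the setting, and Section \ref{sec:kappa} constructs $\kappa$. Section \ref{sec:cycles} proves the result on zero-cycles and contains no symplectic geometry. Section \ref{sec:hms} extracts what we need from mirror symmetry. The four theorems are proved in Section \ref{sec:proofs}. Appendix \ref{app} contains an algebraic independence statement used for Theorem \ref{thm:fibres}.

\section{The Fukaya category and the cobordism group}\label{sec:setting}

\subsection{The Novikov field.}
The field $\Lambda$ consists of the series $\sum c_iq^{\lambda_i}$ with $c_i\in\C$ and real $\lambda_i\to\infty$. It is algebraically closed, complete for its non-Archimedean norm, and of cardinality $2^{\aleph_0}$. We write $\Lambda_0$ for its valuation ring and $U$ for the group of elements of norm one.

A function is \emph{analytic} if it is locally given by convergent power series. The $\Lambda$-points of a smooth variety form an analytic manifold, and the inverse function and constant rank theorems hold for such manifolds \cite[Part II, Chapters II--III]{Ser}. Unless we say otherwise, ``open'' refers to the norm topology.

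We call a set \emph{small} if its cardinality is less than $2^{\aleph_0}$.

\subsection{The Fukaya category.}
Let $(M,\omega)$ be closed of dimension $2n$, with a trivialisation of its canonical bundle. We define gradings using this trivialisation, so that graded Lagrangians and cobordisms are oriented. A \emph{brane} is a closed Lagrangian with a grading and a $Pin$ structure that is tautologically unobstructed: it comes with an almost complex structure for which it bounds no non-constant holomorphic disc and meets no non-constant holomorphic sphere.

The objects of $\FukExt(M)$ are pairs $(L,E)$, where $L$ is a brane and $E$ is a local system of finite-dimensional $\Lambda$-vector spaces whose monodromy preserves a $\Lambda_0$-lattice. The full subcategory of trivial rank one local systems is $\Fuk(M)$. We write $D$ for the derived category, $D^\pi$ for its split-closure, and $\Perf$ for the split-closed triangulated $A_\infty$-envelope.

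We assume that $\FukExt(M)$ is constructed by the classical method of \cite{Sei1}, as in \cite[Section 3]{Haug}. This is possible when $n=2$ \cite{Sei2} and when $M$ is a torus \cite{AS}. Apart from the K\"unneth formula in Section \ref{sec:tori}, we use two standard features of the construction.
\begin{itemize}
\item[(F1)] $HF^*((L,E),(L,E'))\cong H^*(L;\Hom(E,E'))$.
\item[(F2)] The perturbation data depend only on the underlying branes, and each pair of branes has finitely many chords. A polygon contributes $\pm q^{\text{area}}$ times the parallel transports along its sides. For given asymptotics, finitely many polygons have area below any given bound.
\end{itemize}

By a theorem of Thomason \cite[Corollary 2.3]{Tho}, the map
\begin{equation}\label{eq:thomason}
K_0(D\FukExt(M))\to K_0(D^\pi\FukExt(M))
\end{equation}
is injective. Relations between branes can therefore be checked in the split-closure.

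\subsection{The cobordism group.}\label{sec:cobgroup}
Fix a class of graded $Pin$ Lagrangian cobordisms with local systems, called admissible, for which $\Theta^\sharp$ is defined (see \cite{BC2,Haug,BCS,MB1}). The group $\Cob(M)$ is generated by the objects of $\FukExt(M)$, subject to two kinds of relations. For each admissible cobordism, the sum of the positive ends equals the sum of the negative ends. For each short exact sequence $0\to E'\to E\to E''\to0$ on $L$, we have $[L,E]=[L,E']+[L,E'']$.

In Theorem \ref{thm:fibres}, and nowhere else, we also assume the following.
\begin{itemize}
\item[(C1)] Admissibility does not depend on the local system or the $Pin$ structure.
\item[(C2)] Linear symplectomorphisms of $T^{2n}$ preserve admissibility. The surgery and suspension cobordisms in $\C\times T^2$ from \cite{Haug}, multiplied by a linear Lagrangian torus in $T^{2n-2}$, are admissible.
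\end{itemize}
The cobordisms in (C2) bound no holomorphic discs for a suitable product almost complex structure, by \cite[Section 4.1]{Haug}.

\section{A characteristic number for local systems}\label{sec:kappa}

Let $k\subset\Lambda$ be a subfield, and let $\Omega^p_{\Lambda/k}$ be the space of K\"ahler $p$-forms. No continuity is imposed. Since the characteristic is zero, elements of $\Lambda$ are algebraically independent over $k$ if and only if their differentials are linearly independent over $\Lambda$. For the same reason, every derivation from a subring of $\Lambda$ to $\Lambda$ extends to all of $\Lambda$.

For $\theta=\sum_I\theta_I\,e_{i_1}\wedge\dots\wedge e_{i_p}\in\bigwedge^p\Lambda^r$ and $u\in(\Lambda^*)^r$ we write
\[
\theta(u)=\sum_I\theta_I\,\dlog u_{i_1}\wedge\dots\wedge\dlog u_{i_p}\in\Omega^p_{\Lambda/k}.
\]
This is non-zero if $\theta\neq0$ and the $u_i$ are algebraically independent over $k$. A $k$-derivation $\partial$ of $\Lambda$ acts on forms by contraction, and
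\begin{equation}\label{eq:contract}
\iota_\partial\big(\theta(u)\big)=(\iota_\xi\theta)(u),\qquad\text{where }\xi=(\partial u_i/u_i)_{i=1}^r.
\end{equation}

Given a connected brane $L$, fix a basis of $H_1(L;\Z)/\text{torsion}\cong\Z^b$. For $u\in U^b$, let $E_u$ be the rank one local system whose holonomy is $u_i$ on the $i$-th basis element and trivial on torsion.

\begin{prop}\label{prop:kappa}
For $p\geq1$ and $\beta\in H^{n-p}(M;\Q)$ there is a homomorphism
\[
\kappa:\Cob(M)\to\Omega^p_{\Lambda/\Q}
\]
such that $\kappa[L,E_u]=\theta(u)$. Here $\theta\in\bigwedge^p\Q^b$ has coefficients $\theta_I=p!\int_L\alpha_{i_1}\cdots\alpha_{i_p}\beta$, where $\alpha_1,\dots,\alpha_b$ is the dual basis of $H^1(L;\Z)$.
\end{prop}

\begin{proof}
Let $E$ be a local system on any space $V$, and choose a basis in every fibre. Transport along a path $\gamma$ is then a matrix $g(\gamma)$. We use the convention $g(\gamma\gamma')=g(\gamma)g(\gamma')$, also for holonomies. Put $a(\gamma)=dg(\gamma)\,g(\gamma)^{-1}$, where $d:\Lambda\to\Omega^1_{\Lambda/\Q}$ is applied to each entry. Then
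\[
a(\gamma\gamma')=a(\gamma)+g(\gamma)a(\gamma')g(\gamma)^{-1},
\]
so $a$ is a singular $1$-cocycle with values in the local system $\End(E)\otimes_\Lambda\Omega^1_{\Lambda/\Q}$. Changing the bases by matrices $h_x$ changes $a$ by the coboundary of $x\mapsto dh_x\,h_x^{-1}$. Hence
\[
c_p(E)=\operatorname{tr}\big([a]^{\cup p}\big)\in H^p(V;\Omega^p_{\Lambda/\Q})
\]
is well defined and commutes with pullback. It is additive in short exact sequences, because all matrices are block triangular in bases adapted to a subsystem.

Set $\kappa(L,E)=\langle c_p(E)\cup\beta,[L]\rangle$. If $V$ is a compact oriented $(n+1)$-manifold with a map to $M$ and a local system $E$, then $c_p(E)\cup\beta$ vanishes on $[\partial V]$. So $\kappa$ respects both kinds of relations. For $E=E_u$ we have $[a]=\sum_i\alpha_i\otimes\dlog u_i$, and the formula follows.
\end{proof}

\section{Zero-cycles and logarithmic forms}\label{sec:cycles}

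This section is devoted to the following statement.

\begin{prop}\label{prop:key}
Let $S$ be a smooth variety over $\Lambda$, let $W\subset S(\Lambda)$ be non-empty and open, and let $u:W\to(\Lambda^*)^r$ be an analytic submersion. Let $0\neq\theta\in\bigwedge^p\Q^r$ with $p\geq2$, and let $k\subset\Lambda$ be a small subfield.

Then there are a smooth connected curve $C$ with a morphism to $S$, and a divisor $z=\sum m_js_j$ on $C$ supported over $W$, such that $z$ is principal on the smooth compactification $\overline C$ and
\[
\theta(z):=\sum_jm_j\,\theta(u(s_j))\neq0\quad\text{in }\Omega^p_{\Lambda/k}.
\]
\end{prop}

\subsection{Three lemmas.}

\begin{lem}\label{lem:generic}
Let $B$ be a small ring of convergent power series on a closed polydisc. Then evaluation at some point of the polydisc is injective on $B$.
\end{lem}

\begin{proof}
We show by induction on the dimension that for any small family of non-zero convergent series there is a point at which none of them vanishes. In one variable, each series has finitely many zeros by Strassmann's theorem, and the disc is not small. In general, expand each series in the last variable and pick one non-zero coefficient. Choose the other variables so that none of these coefficients vanishes, and apply the one-variable case.
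\end{proof}

\begin{lem}\label{lem:line}
Let $K\subset\Lambda$ be a subfield, let $x=(x_1,\dots,x_b)$, and let $v\in\Lambda^b$ have coordinates that are algebraically independent over $K$. Then the homomorphism
\[
K[[x]]\to\Lambda[[t]],\qquad f\mapsto f(tv),
\]
is injective. It takes series that are linearly independent over $K(x)$ to series that are linearly independent over $\Lambda(t)$.
\end{lem}

\begin{proof}
The coefficient of $t^d$ in $f(tv)$ is the value at $v$ of the degree $d$ part of $f$. This gives injectivity.

Suppose that $\sum_mP_m(t)f_m(tv)=0$ with $P_m\in\Lambda[t]$ not all zero. This is a system of linear equations over $K(v)$ in the coefficients of the $P_m$, so we may assume $P_m\in K[v][t]$. Give each $v_i$ weight $1$ and give $t$ weight $-1$. All terms of the $f_m(tv)$ have weight zero, so we may also assume that the $P_m$ are homogeneous of a common weight $w$. Then $t^wP_m=Q_m(tv)$ with $Q_m\in K[x]$, and injectivity gives $\sum Q_mf_m=0$.
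\end{proof}

\begin{lem}\label{lem:jacobi}
Let $\overline C$ be a smooth connected projective curve of genus $g$, and let $\Delta\subset\overline C(\Lambda)$ be an open neighbourhood of a point $s_0$.
\begin{itemize}
\item[(i)] There are $y_1,\dots,y_g\in\Delta$ with the following property. For any $m$ and any $s_1,\dots,s_m$ close enough to $s_0$, there are $y_1',\dots,y_g'\in\Delta$ such that $\sum_j(s_j-s_0)+\sum_l(y_l'-y_l)$ is principal.
\item[(ii)] Let $f$ be a non-constant rational function without zeros or poles in $\Delta$. Then every element of $\Lambda^*$ close enough to $1$ equals $f(z):=\prod f(s_j)^{m_j}$ for some principal divisor $z=\sum m_js_j$ supported in $\Delta$.
\end{itemize}
\end{lem}

\begin{proof}
The set $\Delta$ is Zariski dense. Given $h$ linearly independent rational $1$-forms, we can therefore find $h$ points of $\Delta$ at which the matrix of their values is invertible.

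For (i), apply this to a basis of the regular $1$-forms. The map $(y_l')\mapsto\sum(y_l'-y_l)$ from $\Delta^g$ to the Jacobian then has invertible derivative at $(y_l)$. Its image contains a neighbourhood of $0$, and hence contains $\sum(s_0-s_j)$.

For (ii), add $\dlog f$ to the basis. It has a pole, so the $g+1$ forms are independent. The map
\[
\Delta^{g+1}\to\mathrm{Jac}(\overline C)(\Lambda)\times\Lambda^*,\qquad(y_l')\mapsto\Big(\sum(y_l'-y_l),\ \prod f(y_l')/f(y_l)\Big),
\]
has invertible derivative at $(y_l)$, so its image contains a neighbourhood of $(0,1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}.}

\subsubsection*{Step 1: Normalisations}
Let $N\subset\Q^r$ be the smallest subspace with $\theta\in\bigwedge^pN$. Choose a basis of $N$ consisting of integer vectors, and replace the $u_i$ by the corresponding monomials. The new map $u$ is again a submersion, and the forms $\theta(u(s))$ are unchanged. We may thus assume that $N=\Q^r$. This means that
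\begin{equation}\label{eq:nondeg}
\iota_\xi\theta\neq0\quad\text{for all }\xi\neq0,
\end{equation}
where $\xi$ may have entries in any field of characteristic zero.

After shrinking $S$ and $W$, we may assume that $S$ is affine and irreducible, and that there is an \'etale map $x:S\to\mathbb A^b$ which identifies $W$ with a closed polydisc. We may also assume that the $u_i^{\pm1}$ and the regular functions on $S$ are convergent power series in $x$ on this polydisc. Let $\mathscr M$ be the fraction field of the ring of such series.

\subsubsection*{Step 2: The algebraic case}
Suppose that all $u_i\in\mathscr M$ are algebraic over $\Lambda(x)$. Let $S'$ be the spectrum of $\mathcal O(S)[u_1^{\pm1},\dots,u_r^{\pm1}]\subset\mathscr M$. The map $S'\to S$ is generically \'etale, and over $W$ it has an analytic section with Zariski dense image. Near a suitable point this section is therefore an open embedding into the smooth locus of $S'$. Replacing $S$ by that locus, we may assume that the $u_i$ are invertible regular functions.

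Since $u(W)$ is open, there is $s_0\in W$ such that the numbers $c_i=u_i(s_0)$, $i\geq2$, are algebraically independent over $k$. The subvariety $\{u_2=c_2,\dots,u_r=c_r\}$ is smooth at $s_0$, and $du_1$ does not vanish on its tangent space. It therefore contains a smooth connected curve $C$ through $s_0$ on which $u_1$ is non-constant.

By Lemma \ref{lem:jacobi}(ii) there is a principal divisor $z$, supported over $W$, such that $u_1(z)$ is transcendental over the small field $k(c_2,\dots,c_r)$. Write $\theta=e_1\wedge\theta_1+\theta_2$, where $\theta_1$ and $\theta_2$ do not involve $e_1$. By \eqref{eq:nondeg}, $\theta_1\neq0$. As $z$ has degree zero,
\[
\theta(z)=\dlog u_1(z)\wedge\theta_1(c_2,\dots,c_r)\neq0.
\]

\subsubsection*{Step 3: The transcendental case, choice of the curve}
From now on suppose that some $u_i$ is transcendental over $\Lambda(x)$. Choose a non-zero derivation $\delta$ of $\Lambda(x,u)$ over $\Lambda(x)$, and put $\xi=(\delta u_i/u_i)_i\neq0$. For $a\in W$, put
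\[
D_a=\sum_l(x_l-a_l)\,\partial/\partial x_l,\qquad\eta_a=(D_au_i/u_i)_i.
\]
The differences of the $D_a$ span the constant vector fields, and $u$ is a submersion. Hence the $\eta_a$ span $\mathscr M^r$. By \eqref{eq:nondeg}, $\iota_\xi\theta$ is non-zero, and its degree $p-1$ is positive. So $\iota_{\eta_a}\iota_\xi\theta\neq0$ for some $a$. Translate the coordinates so that $a=0$.

Choose a small field $K\supset k$ that contains the Taylor coefficients of the $u_i$ and satisfies $\delta u_i\in K(x,u)$ for all $i$. Choose $v\in\Lambda^b$ with coordinates algebraically independent over $K$, and set $f_i(t)=u_i(tv)$. By Lemma \ref{lem:line}, the substitution $x=tv$ gives an isomorphism
\[
K(x)[u]\otimes_{K(x)}\Lambda(t)\cong\Lambda(t)[f].
\]
Thus $\delta$ induces a derivation of $\Lambda(t,f)$ over $\Lambda(t)$. We again call it $\delta$, and note that $\delta f_i\in K(v)(t,f)$. The derivation $D_0$ turns into $D=t\,d/dt$. Since the substitution is injective, we obtain
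\begin{equation}\label{eq:two}
\iota_{Df/f}\,\iota_{\delta f/f}\,\theta\neq0.
\end{equation}
Injectivity also shows that the $f_i$ are algebraically independent over $k$. Indeed the $u_i$ are, because $u$ is a submersion.

Let $s_0\in W$ be the point $x=0$. Let $C$ be the connected component through $s_0$ of the preimage of the line $\Lambda v$ under $x$. It is a smooth curve, and $t$ is a coordinate on a neighbourhood $\Delta\subset C(\Lambda)\cap W$ of $s_0$.

\subsubsection*{Step 4: The transcendental case, choice of the divisor}
Let $g$ be the genus of $\overline C$, take $y_1,\dots,y_g$ as in Lemma \ref{lem:jacobi}(i), and put $m=rg+1$. Let $K_1$ be a small field containing $K(v)$ and all $u_i(y_l)$. It contains the $u_i(s_0)$ as well.

Consider the ring $B=K_1[t,f,Df]\subset K_1[[t]]$. Substituting independent variables $t_1,\dots,t_m$ for $t$ embeds the $m$-fold tensor power of $B$ over $K_1$ in $K_1[[t_1,\dots,t_m]]$. By Lemma \ref{lem:generic}, there are points $s_1,\dots,s_m\in\Delta$, as close to $s_0$ as we like, such that evaluation at $(s_1,\dots,s_m)$ embeds this tensor power in $\Lambda$.

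Both $\delta$ and $D$ are $K_1$-derivations from $K_1[t,f]$ to the fraction field of $B$. Let them act on the $j$-th tensor factor only, and extend the results to $K_1$-derivations $\delta_j$ and $D_j$ of $\Lambda$. Write $\theta_j=\theta(u(s_j))$. By \eqref{eq:contract}, \eqref{eq:two} and the algebraic independence of $u_1(s_j),\dots,u_r(s_j)$ over $k$, we have
\begin{equation}\label{eq:indep}
\iota_{D_j}\iota_{\delta_j}\theta_j\neq0,\qquad\iota_{\delta_j}\theta_i=\iota_{D_j}\theta_i=0\quad\text{for }i\neq j.
\end{equation}

Lemma \ref{lem:jacobi}(i) provides a principal divisor
\[
z=\sum_{j=1}^m(s_j-s_0)+\sum_{l=1}^g(y_l'-y_l).
\]
We have no control over the $rg$ numbers $u_i(y_l')$. However, since $m>rg$, they are all killed by some non-trivial $\Lambda$-linear combination $\partial=\sum\lambda_j\delta_j$. Contraction with $\partial$ then kills the contributions of $s_0$, the $y_l$ and the $y_l'$ to $\theta(z)$. Choose $j$ with $\lambda_j\neq0$. By \eqref{eq:indep},
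\[
\iota_{D_j}\iota_\partial\,\theta(z)=\lambda_j\,\iota_{D_j}\iota_{\delta_j}\theta_j\neq0.
\]
Hence $\theta(z)\neq0$. \hfill$\square$

\section{Homological mirror symmetry in families}\label{sec:hms}

\subsection{Holonomies as coordinates on a moduli space.}
In this subsection we assume condition (a) of Theorem \ref{thm:general}. It gives a fully faithful exact functor
\[
\Phi:D^b(Y)\to D^\pi\FukExt(M)
\]
whose essential image is the subcategory split-generated by $\mathscr A$. We show that the branes $(L,E_u)$ locally fill out an algebraic family. For a torus in a K3 surface that is mirror to a point, such a result was proved by a different method in \cite{SS2}.

Let $R=\Lambda\langle u_1^{\pm1},\dots,u_b^{\pm1}\rangle$ be the affinoid algebra of Laurent series whose coefficients tend to zero. Its maximal ideals are the points of $U^b$.

\begin{lem}\label{lem:family}
There is a perfect complex $\mathcal P$ on $Y\times\Spec R$ whose derived fibres satisfy $\Phi(\mathcal P_u)\cong(L,E_u)$ for all $u$ near $1\in U^b$.
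\end{lem}

\begin{proof}
Let $\mathbf L$ denote $L$ equipped with the local system of free rank one $R$-modules whose holonomies are the variables $u_i$. These have norm one. By (F2), the usual polygon counts therefore converge in $R$. They define an $R$-linear $A_\infty$-category $\mathscr C$ whose objects are $\mathbf L$ and the objects of $\mathscr A$. Its morphism complexes are free of finite rank, and it contains $\mathscr A\otimes R$ as a full subcategory. Specialising at $u\in U^b$ gives the full subcategory of $\FukExt(M)$ on $\mathscr A$ and $(L,E_u)$.

Since $Y$ is smooth and projective, $\mathscr A$ is homologically smooth \cite[Lemma 3.27]{TV}. A module over $\mathscr A\otimes R$ whose values are perfect over $R$ is therefore a perfect module \cite[Lemma 2.8]{TV}. This applies to $\hom_{\mathscr C}(-,\mathbf L)$. Let $\mathcal P$ be the corresponding object of $\Perf(\mathscr A\otimes R)\simeq\Perf(Y\times\Spec R)$.

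Let $\mathbf P$ be the image of $\mathcal P$ in $\Perf\mathscr C$, and let $\mathbf Q$ be the cone of the evaluation morphism $\mathbf P\to\mathbf L$. These constructions commute with specialisation. As $\mathscr A$ split-generates $L$, we have $\mathbf Q_1=0$. The complex $\hom(\mathbf Q,\mathbf Q)$ is perfect over $R$, so its support is a Zariski closed set that misses $1$. Outside this set $\mathbf Q_u=0$, as required.
\end{proof}

\begin{lem}\label{lem:algebraic}
There are a smooth variety $S$, a perfect complex $\mathcal U$ on $Y\times S$, a non-empty open set $W\subset S(\Lambda)$ and an analytic open embedding $u:W\to U^b$ such that $\Phi(\mathcal U_s)\cong(L,E_{u(s)})$ for all $s\in W$.
\end{lem}

\begin{proof}
For $u,u'$ near $1$, Lemma \ref{lem:family} and (F1) give
\[
\Ext^i(\mathcal P_u,\mathcal P_{u'})\cong H^i(L;\Hom(E_u,E_{u'})).
\]
So $\mathcal P_u$ has no negative self-extensions, and its only endomorphisms are scalars. Moreover $\dim\Ext^1(\mathcal P_u,\mathcal P_u)=b$, and $\mathcal P_u\not\cong\mathcal P_{u'}$ for $u\neq u'$.

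The first two properties are open in families. By Lieblich \cite[Theorem 4.2.1 and Section 4.3]{Lie}, the complexes on $Y$ that have them form a $\mathbb G_m$-gerbe over an algebraic space $\mathfrak M$, locally of finite type over $\Lambda$. The tangent space of $\mathfrak M$ at a complex $P$ is $\Ext^1(P,P)$. Thus $\mathcal P$ defines a morphism to $\mathfrak M$ from a Zariski neighbourhood of $1$ in $\Spec R$.

Choose an affine \'etale neighbourhood $S\to\mathfrak M$ of $[\mathcal P_1]$ over which the gerbe has a section, and let $\mathcal U$ be the corresponding complex. The pullback of $S$ is \'etale over $\Spec R$ and has a point above $1$. By the implicit function theorem it has an analytic section near $1$. This gives an analytic map $\varphi$ from a neighbourhood of $1$ to $S(\Lambda)$ with $\mathcal U_{\varphi(u)}\cong\mathcal P_u$.

The map $\varphi$ is injective. Embed $S$ in affine space, and choose a point $u_0$ at which $d\varphi$ has maximal rank. By the constant rank theorem that rank is $b$. The homomorphism $\widehat{\mathcal O}_{S,\varphi(u_0)}\to\Lambda[[u-u_0]]$ is therefore surjective. Its source has embedding dimension $b$, so it is an isomorphism. Hence $S$ is smooth of dimension $b$ at $\varphi(u_0)$, and $\varphi$ is invertible near $u_0$. Replace $S$ by a smooth connected Zariski neighbourhood of $\varphi(u_0)$, and let $u$ be the local inverse of $\varphi$.
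\end{proof}

\subsection{The mirrors of fibres in $T^{2n}$.}\label{sec:tori}
Let $X$ be the Tate curve. We write its group of points $A=\Lambda^*/q^\Z\cong\R/\Z\times U$ additively. For $a=[q^xu]$ with $u\in U$, let $F_a$ be the vertical circle $\{x\}\times S^1\subset T^2$ with holonomy $u$ and the brane structure of $L_{(0,-1),x}$ in \cite{Haug}. For $a\in A^n$, put $F_a=F_{a_1}\times\dots\times F_{a_n}$.

In Haug's group $\Cob(T^2)$ we have
\begin{equation}\label{eq:affine}
[F_{a+a'}]-[F_{a'}]=[F_a]-[F_0].
\end{equation}
This is the argument of \cite[Lemma 6.1]{Haug} with local systems added. The surgery cobordism of a horizontal and a vertical circle is a pair of pants, so the holonomy of the surgered curve is the product of the two given holonomies. Fix a horizontal circle $H_0$ with trivial holonomy. Surgering $H_0$ with $F_{a+a'}$ gives, up to Hamiltonian isotopy, the same brane as surgering $H_a$ with $F_{a'}$. Here $H_a$ is a translate of $H_0$ with holonomy $u$, and depends only on $a=[q^xu]$. So both sides of \eqref{eq:affine} equal $[H_a]-[H_0]$.

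Haug's version of the Abouzaid--Smith equivalence is a functor $\Phi_1:D^b(X)\simeq D\FukExt(T^2)$. It takes $\mathcal O(dP_0)$ to the linear curve $L_{(1,-d)}$, for a certain point $P_0$. By \cite[Section 7.3]{Haug}, $F_a\cong\Phi_1(\mathcal O_{\psi(a)})$, where $\psi(a)-\psi(0)=\pm a$ and the sign could a priori depend on $a$. Applying $\Theta^\sharp$ to \eqref{eq:affine} shows that $\psi-\psi(0)$ is a homomorphism. A group is not the union of two proper subgroups, so the sign is constant. After composing with an automorphism of $X$ and renaming $P_0$, we may assume that $\Phi_1(\mathcal O_a)\cong F_a$ for all $a$.

For $d\in\Z^n$, put $G_d=L_{(1,-d_1)}\times\dots\times L_{(1,-d_n)}$ and $\mathcal O(d)=\mathcal O(d_1P_0)\boxtimes\dots\boxtimes\mathcal O(d_nP_0)$. We use mirror symmetry for $T^{2n}$ in the following form.

\begin{thm}[Abouzaid--Smith {\cite[Theorem 1.1, Corollary 1.4 and their proofs]{AS}}]\label{thm:AS}
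The $G_d$ split-generate $\Fuk(T^{2n})$. There is a quasi-equivalence $\Phi:\Perf(X^n)\simeq\Perf\Fuk(T^{2n})$ taking $\mathcal O(d)$ to $G_d$. On the cohomology of the morphism spaces between these objects, it is the tensor power of $\Phi_1$ followed by the K\"unneth isomorphism.
\end{thm}

The foundations for Lagrangian correspondences assumed in \cite{AS} have since appeared in \cite{MWW,Fuk}.

For any object $N$ of $D^\pi\FukExt(T^{2n})$, the complexes $\hom(G_d,N)$ have finite-dimensional cohomology. By smoothness they form a perfect module over the subcategory of the $G_d$. This defines an exact functor
\[
\Psi:D^\pi\FukExt(T^{2n})\to D^b(X^n),
\]
right adjoint to $\Phi$. If $N$ is split-generated by the $G_d$, then $N\cong\Phi\Psi N$.

\begin{lem}\label{lem:points}
$\Psi(F_a)\cong\mathcal O_a$ for every $a\in A^n$.
\end{lem}

\begin{proof}
For product perturbation data, $\mu^1$ and $\mu^2$ are the tensor products of the operations on the factors, also in the presence of local systems. This gives isomorphisms
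\[
\Hom^*(\mathcal O(d),\Psi F_a)=HF^*(G_d,F_a)\cong\Hom^*(\mathcal O(d),\mathcal O_a),
\]
compatible with morphisms between the $\mathcal O(d)$. These spaces are one-dimensional and lie in degree zero. Taking $d=(-e,\dots,-e)$ with $e$ large shows that $\Psi F_a$ is a sheaf with Hilbert polynomial $1$. So it is $\mathcal O_{a'}$ for some $a'$.

A section of $\mathcal O(3,\dots,3)$ acts as zero on the left-hand side if and only if it vanishes at $a'$. It acts as zero on the right-hand side if and only if it vanishes at $a$. As this bundle is very ample, $a'=a$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:general}.}
Let $\kappa$ and $\theta$ be given by Proposition \ref{prop:kappa} for the $p$ and $\beta$ of condition (b). That condition says that $\theta\neq0$. Take $S$, $\mathcal U$, $W$ and $u$ from Lemma \ref{lem:algebraic}.

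Let $k\subset\Lambda$ be any small subfield. Proposition \ref{prop:key} gives a curve $C\to S$ and a divisor $z=\sum m_js_j$. Consider
\[
\zeta=\sum_jm_j[L,E_{u(s_j)}]\in\Cob(M).
\]
The image of $\kappa(\zeta)$ in $\Omega^p_{\Lambda/k}$ is $\theta(z)$, which is non-zero.

We claim that $\Theta^\sharp(\zeta)=0$. Since $Y\times\overline C$ is smooth, the class of the pullback of $\mathcal U$ to $Y\times C$ extends to a class in $K_0(Y\times\overline C)$. Used as a correspondence, this class defines a homomorphism $K_0(\overline C)\to K_0(Y)$ that takes $[\mathcal O_s]$ to $[\mathcal U_s]$ for $s\in C$. As $z$ is principal, $\sum m_j[\mathcal O_{s_j}]=0$ in $K_0(\overline C)$. Hence $\sum m_j[\mathcal U_{s_j}]=0$ in $K_0(Y)$. Applying $\Phi$ and using the injectivity of \eqref{eq:thomason} proves the claim.

Now suppose that the $\Q$-span of $\kappa(\ker\Theta^\sharp)$ has dimension less than $2^{\aleph_0}$. Then it is a small set. Each of its elements is a finite sum of forms $f_0\,df_1\wedge\dots\wedge df_p$, so all the $f_i$ that occur lie in one small subfield $k$. The whole span then maps to zero in $\Omega^p_{\Lambda/k}$, which contradicts the existence of $\zeta$. So $\ker\Theta^\sharp$ contains $2^{\aleph_0}$ elements with linearly independent images under $\kappa$. The argument applies equally to the subgroup generated by the elements $\zeta$, which proves the last assertion. \hfill$\square$

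\begin{rmk}
Let $B$ be a closed oriented integral affine manifold of dimension $n\geq2$, and let $T^*B/T^*_\Z B$ be the associated symplectic manifold. Its rigid analytic mirror $Y(B)$ over $\Lambda$ parametrises fibres with rank one local systems \cite{SS1}. If $Y(B)$ is projective, then Propositions \ref{prop:kappa} and \ref{prop:key} apply to it directly, without any Floer theory. They give a rationally trivial zero-cycle on $Y(B)$, lying over a single point of $B$, such that the corresponding sum of branes has infinite order in the cylindrical cobordism group with local systems.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:main}.}
For $M=T^{2n}$, take $L=F_0$. Finitely many of the $\mathcal O(d)$ split-generate $\Perf(X^n)$, so condition (a) follows from Theorem \ref{thm:AS}. Condition (b) holds with $p=n$ and $\beta=1$.

Let $M$ be a K3 surface with an integral K\"ahler form. Hacking--Keating \cite[Theorem 4.2]{HK}, extending Seidel's theorem for the quartic \cite{Sei2}, prove that its split-closed Fukaya category over $\C((q))$ is quasi-equivalent to the dg derived category of a smooth projective K3 surface over $\C((q))$. Among the objects of their category are graded torus fibres of an almost toric fibration \cite[Section 1.4]{HK}. Let $L$ be one of them, and choose finitely many Lagrangians that split-generate. After extending scalars to $\Lambda$, these span a subcategory $\mathscr A$ as in (a). Condition (b) holds with $p=2$ and $\beta=1$.

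In both cases Theorem \ref{thm:general} applies. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:three}.}
We use a classical curve of genus two in $X\times X$. Write $X$ as $y^2=(h-e_1)(h-e_2)(h-e_3)$, with the roots labelled so that $e_3'=e_1+e_2-e_3$ differs from $e_3$. Let $C$ be the normalisation of the curve $h(a_1)+h(a_2)=e_1+e_2$ in $X\times X$. Its function field is $\Lambda(h,y_1,y_2)$, where
\[
y_1^2=(h-e_1)(h-e_2)(h-e_3),\qquad y_2^2=-(h-e_1)(h-e_2)(h-e_3').
\]
The involution $a\mapsto-a$ of $X\times X$ acts on $C$ with fixed field $\Lambda(h,y_1/y_2)=\Lambda(y_1/y_2)$. The quotient is thus rational, and all fibres of the quotient map are linearly equivalent. Any point $s_0\in C$ with $h=\infty$ maps to $0\in X\times X$. Therefore
\[
[\mathcal O_a]+[\mathcal O_{-a}]=2[\mathcal O_0]\quad\text{in }K_0(X\times X)
\]
for every $a$ in the image of $C$.

For $a$ near $0$, Lemma \ref{lem:family} shows that $F_{\pm a}$ are split-generated by the $G_d$. By Lemma \ref{lem:points} they are isomorphic to $\Phi(\mathcal O_{\pm a})$. Using \eqref{eq:thomason}, we conclude that $[F_a]+[F_{-a}]-2[F_0]$ vanishes in $K_0(D\FukExt(T^4))$ for all $a$ near $0$ in the image of $C$.

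Near $s_0$, the map $C\to X\times X$ is given by two analytic functions $u_1,u_2$ with values near $1\in U$. The forms $\dlog u_i$ are the pullbacks of the invariant differential of $X$. They are regular on $C$, and their ratio is the non-constant function $\rho=\pm y_2/y_1$.

We claim that $u_1$ and $u_2$ are algebraically independent over $\Lambda$. If not, $\rho$ is algebraic over $\Lambda(u_1)$, and so $u_1$ is algebraic over $\Lambda(\rho)$. Then $u_1$ is a non-constant rational function on a finite cover of $C$ whose logarithmic differential has no pole. This is impossible.

By Lemma \ref{lem:generic}, there is a point near $s_0$ at which the values of $u_1$ and $u_2$ are algebraically independent over $\Q$. Let $a$ be its image. Then $F_{\pm a}=(L,E^{\pm1})$ for a rank one local system $E$ on $L=F_0$, and
\[
\kappa\big([F_a]+[F_{-a}]-2[F_0]\big)=\pm4\,\dlog u_1\wedge\dlog u_2\neq0.
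\]
Since $\Omega^2_{\Lambda/\Q}$ is torsion-free, this class has infinite order. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:fibres}.}
Write $A_\Q=A\otimes\Q$, and let $\pi:\Q[A^n]\to\bigoplus_I\bigwedge^{|I|}A_\Q$ be the linear map $[a]\mapsto(\bigwedge_{i\in I}a_i)_I$. It takes the element $\prod_{i\in I}([a_ie_i]-[0])$ of the group ring to $\bigwedge_{i\in I}a_i$ in the $I$-th summand, so it is surjective. We must show that $\pi$ has the same kernel as $[a]\mapsto[F_a]\in\Cob(T^{2n})\otimes\Q$.

\subsubsection*{Step 1: The elements of $\ker\pi$ are cobordism relations}
By \eqref{eq:affine} and (C2), the map $a\mapsto[F_a]$ is affine in each $a_i$ separately. Hence
\[
[F_a]=\sum_I\lambda_I\big((a_i)_{i\in I}\big)
\]
for certain multilinear maps $\lambda_I$. We have to show that they are alternating.

For $g\in\mathrm{SL}_n(\Z)$, a graded lift of the symplectomorphism $(x,y)\mapsto(gx,(g^T)^{-1}y)$ takes $F_a$ to $F_{ga}$, up to a change of $Pin$ structure that is independent of $a$. This change can be undone by twisting all $Pin$ structures by a class in $H^1(T^{2n};\Z/2)$. By (C1) and (C2), we obtain an automorphism of $\Cob(T^{2n})$ taking $[F_a]$ to $[F_{ga}]$.

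It follows that $c\mapsto[F_{a+c(e_i+e_j)}]$ is affine for $i\neq j$. Take $a$ with $a_i=a_j=0$. The second difference of this map at $0,c,2c$ is
\[
2\sum_{I\ni i,j}\lambda_I(\dots,c,\dots,c,\dots)=0.
\]
Setting some of the remaining $a_l$ equal to zero and using induction on $|I|$ shows that every term vanishes. So the $\lambda_I$ are alternating.

\subsubsection*{Step 2: Constant holonomies}
Let $A'=\R/\Z\times\C^*\subset A$. We show that if $z=\sum m_j[a^j]$ is supported in $(A')^n$ and $\sum m_j[F_{a^j}]$ vanishes in $K_0(D\FukExt(T^{2n}))\otimes\Q$, then $\pi(z)=0$. Together with Step 1, this proves the second assertion of the theorem.

Applying $\Psi$, Lemma \ref{lem:points} and the Chern character, we find that $z=0$ in $\CH_0(X^n)\otimes\Q$. Let $k=\C(j)\subset\Lambda$, where $j$ is the $j$-invariant of $X$. Let $X_0$ be the model of $X$ over $k$ described in Appendix \ref{app}, with invariant differential $\nu$. A point $a\in A=X_0(\Lambda)$ gives a form $a^*\nu\in\Omega^1_{\Lambda/k}$, which depends additively on $a$.

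We now use Mumford's argument \cite{Mum,Blo}. Spread out $z$ and its rational equivalence to zero over a smooth $k$-variety $Z$ whose function field lies in $\Lambda$. The resulting correspondence from $Z$ to $X_0^n$ is zero in the rational Chow group, so it acts as zero on regular differential forms. Applying it to $\bigwedge_{i\in I}\mathrm{pr}_i^*\nu$ gives
\[
\sum_jm_j\bigwedge_{i\in I}(a_i^j)^*\nu=0\quad\text{in }\Omega^{|I|}_{\Lambda/k}.
\]
By Proposition \ref{prop:transcendence}, the map $a\mapsto a^*\nu$ takes $\Q$-linearly independent elements of $A'\otimes\Q$ to $\Lambda$-linearly independent forms. So $\bigwedge^{|I|}(A'\otimes\Q)\to\Omega^{|I|}_{\Lambda/k}$ is injective, and $\pi(z)=0$.

\subsubsection*{Step 3: Every cobordism relation lies in $\ker\pi$}
The abstract field $\Lambda$ is isomorphic to $\C$. Choose a field embedding $\sigma:\Lambda\to\C\subset\Lambda$. Extension of scalars along $\sigma$ is an exact functor on local systems and commutes with restriction. The local systems it produces have monodromy in $\mathrm{GL}(\C)$, so they preserve a lattice. By (C1), it induces an endomorphism of $\Cob(T^{2n})$. This endomorphism takes $[F_a]$ to $[F_{\sigma a}]$, where $\sigma$ acts on $A=\R/\Z\times U$ as the injective homomorphism $\mathrm{id}\times\sigma:A\to A'$.

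If $z\in\Q[A^n]$ is a cobordism relation, then so is $\sigma z$. Applying $\Theta^\sharp$ and Step 2 gives $\pi(\sigma z)=0$. Exterior powers of an injective linear map are injective, so $\pi(z)=0$. \hfill$\square$

\appendix

\section{Algebraic independence on the Tate curve}\label{app}

Let $\wp(z,\tau)$, $g_2(\tau)$ and $g_3(\tau)$ be the Weierstrass function and invariants of the lattice $\Z+\tau\Z$. The function
\[
h(z,\tau)=\frac{g_2(\tau)}{g_3(\tau)}\,\wp(z,\tau)
\]
is invariant under the usual action of $\mathrm{SL}_2(\Z)$ on pairs $(z,\tau)$. It is the first coordinate on the curve
\[
X_0:\quad w^2=4h^3-\frac{27j}{j-1728}\,(h+1),
\]
which is defined over $\C(j)$ and becomes isomorphic to $X$ over $\Lambda$. We take $\nu=dh/w$.

The next statement is a special case of the Ax--Lindemann theorem for mixed Shimura varieties \cite{Gao}. We include a direct proof.

\begin{prop}\label{prop:transcendence}
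If $a_1,\dots,a_l\in\R/\Z\times\C^*\subset A$ are linearly independent in $A\otimes\Q$, then $h(a_1),\dots,h(a_l)\in\Lambda$ are algebraically independent over $\C(j)$.
\end{prop}

\begin{proof}
Write $a_i=[q^{x_i}e^{2\pi\sqrt{-1}\,y_i}]$ with $x\in\R^l$ and $y\in\C^l$. The hypothesis says that no non-zero $m\in\Z^l$ has both $m\cdot x$ and $m\cdot y$ rational.

Suppose that $P(j,h(a_1),\dots,h(a_l))=0$ for a complex polynomial $P$. Under the substitution $q^\lambda=e^{2\pi\sqrt{-1}\,\lambda\tau}$, Tate's series for $h(a_i)$ converges absolutely to $h(x_i\tau+y_i,\tau)$ when $\operatorname{Im}\tau$ is large. So these functions satisfy the same relation.

We let $\tau$ range over the points of the upper half-plane at which $g_2g_3\neq0$, and put $X_\tau=\C/(\Z+\tau\Z)$. Homogenise $P$ in each of its last $l$ variables, and let $Z_\tau\subset X_\tau^l$ be the closed algebraic subset defined by $P(j(\tau),h(z_1,\tau),\dots,h(z_l,\tau))=0$. Set
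\[
\Sigma=\{(s,t)\in\C^l\times\C^l\mid s\tau+t\in Z_\tau\text{ for all }\tau\}.
\]
By analytic continuation, $(x,y)\in\Sigma$. Since $j$ and $h$ are invariant under $\mathrm{SL}_2(\Z)$, the set $\Sigma$ is invariant under the linear action of that group on pairs $(s,t)$.

For $s\in\C^l$, let $V(s)\subset\C^l$ be the common kernel of all $m\in\Z^l$ with $m\cdot s\in\Q$. We claim that
\begin{equation}\label{eq:claim}
(s,t)\in\Sigma\quad\Longrightarrow\quad(s,t+v)\in\Sigma\ \text{ for all }v\in V(s).
\end{equation}
By invariance, $(s,t+Ns)\in\Sigma$ for all $N\in\Z$. So $Z_\tau$ contains $s\tau+t+H_\tau$, where $H_\tau$ is the Zariski closure of the subgroup generated by $s$. For $\tau$ outside a countable set, $X_\tau$ has no complex multiplication, and $m\cdot s\in\Q+\Q\tau$ implies $m\cdot s\in\Q$. For such $\tau$, the identity component of $H_\tau$ is the image of a subspace $V'\subset\C^l$ defined over $\Q$. Every $m\in\Z^l$ that vanishes on $V'$ satisfies $m\cdot s\in\Q+\Q\tau$, and therefore vanishes on $V(s)$. Thus $V(s)\subset V'$. This gives $s\tau+t+V(s)\subset Z_\tau$ for a dense set of $\tau$, and by continuity for all $\tau$. This proves \eqref{eq:claim}.

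Now choose $v\in V(x)$ such that $m\cdot(y+v)\notin\Q$ for every $m\in\Z^l$ that does not vanish on $V(x)$. This excludes only countably many affine hyperplanes. If $m\neq0$ does vanish on $V(x)$, then $m\cdot x\in\Q$, and so $m\cdot(y+v)=m\cdot y\notin\Q$ by hypothesis. Hence $V(y+v)=\C^l$.

By \eqref{eq:claim} we have $(x,y+v)\in\Sigma$, and by invariance $(y+v,-x)\in\Sigma$. A second application of \eqref{eq:claim} gives $(y+v,t)\in\Sigma$ for all $t\in\C^l$. Thus $Z_\tau=X_\tau^l$ for every $\tau$, and $P=0$.
\end{proof}

\end{document}
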